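\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Co}{\mathcal C}
\newcommand{\Ha}{\mathcal H}

\begin{document}

\title[Sharp Hausdorff stability of round spheres]{Sharp Hausdorff stability of round spheres below the entropy of the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Bonnesen-type inequality for the entropy of closed hypersurfaces in $\R^{n+1}$, with the optimal modulus and on the optimal range of entropies. If the entropy exceeds that of the sphere by $\delta$, then the normalized Hausdorff distance to a round sphere is $O(\delta^{1/n})$ for $n\ge3$, $O(\sqrt{\delta|\log\delta|})$ for $n=2$ and $O(\sqrt\delta)$ for $n=1$. The ratio of outer to inner radius obeys the same estimate under any entropy bound below that of the cylinder. The proof shows that, in every dimension, a weak mean curvature flow below this entropy never disconnects.
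\end{abstract}

\section{Introduction}

In this paper a closed hypersurface is a smooth, compact, connected, embedded $\Sigma^n\subset\R^{n+1}$ without boundary. Its entropy, introduced by Colding--Minicozzi \cite{CM}, is
\[
\lambda(\Sigma)=\sup_{y\in\R^{n+1},\,s>0}F_{y,s}(\Sigma),\qquad
F_{y,s}(\Sigma)=\int_\Sigma(4\pi s)^{-\frac n2}e^{-\frac{|x-y|^2}{4s}}\,d\Ha^n .
\]
We write $F=F_{0,1}$ and $\Lambda_k=\lambda(\Sp^k)=\lambda(\Sp^k\times\R^{n-k})$, with $\Lambda_0=2$. By Stone \cite{St}, $2>\Lambda_1>\frac32>\Lambda_2>\Lambda_3>\cdots$. Entropy does not increase along the mean curvature flow, by Huisken's monotonicity formula \cite{H}.

Colding--Ilmanen--Minicozzi--White \cite{CIMW} conjectured that $\lambda(\Sigma)\ge\Lambda_n$ for every closed hypersurface. This was proved, with equality only for round spheres, by Bernstein--L.~Wang \cite{BW1} for $n\le6$ and by Zhu \cite{Z} in general. The stability problem is to control
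\[
d(\Sigma)=\inf_{\rho>0,\,y\in\R^{n+1}}\rho^{-1}\dist_H(\Sigma,\rho\Sp^n+y)
\]
by the deficit $\delta=\lambda(\Sigma)-\Lambda_n$. For $n=2$, Bernstein--L.~Wang \cite{BW3} obtained $d(\Sigma)\le C\delta^{1/8}$ and remarked that the exponent might not be sharp. In higher dimensions S.~Wang \cite{Wa} showed that $d(\Sigma)\to0$ as $\delta\to0$, without a rate.

We determine the rate in every dimension. Set
\[
\omega_n(\delta)=\begin{cases}\delta^{1/2},&n=1,\\ \big(\delta\log(e+\delta^{-1})\big)^{1/2},&n=2,\\ \delta^{1/n},&n\ge3.\end{cases}
\]

\begin{thm}\label{main}
Let $n\ge1$ and $\Lambda<\Lambda_{n-1}$. There is $C=C(n,\Lambda)$ with the following property. If $\Sigma\subset\R^{n+1}$ is a closed hypersurface with $\lambda(\Sigma)\le\Lambda$ and $E$ is the open region it encloses, then there are concentric balls $B_r(y)\subset E\subset B_R(y)$ with
\[
\frac Rr\le1+C\,\omega_n\big(\lambda(\Sigma)-\Lambda_n\big).
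\]
\end{thm}

For such balls $d(\Sigma)\le R/r-1$, and $d(\Sigma)\le2$ in any case. Taking $\Lambda=\frac12(\Lambda_n+\Lambda_{n-1})$ therefore gives an inequality with no entropy hypothesis.

\begin{cor}
Every closed hypersurface $\Sigma\subset\R^{n+1}$ satisfies
\[
d(\Sigma)\le C(n)\,\omega_n\big(\lambda(\Sigma)-\Lambda_n\big).
\]
\end{cor}

Neither the modulus nor the range can be improved.

\begin{thm}\label{sharp}
Let $n\ge1$. For every small $\delta>0$ there is a closed hypersurface with $\lambda(\Sigma)\le\Lambda_n+\delta$ and $d(\Sigma)\ge c(n)\,\omega_n(\delta)$. Moreover, Theorem \ref{main} is false for $\Lambda=\Lambda_{n-1}$.
\end{thm}

The same moduli occur in Fuglede's isoperimetric estimates for nearly spherical domains \cite{F}, where smallness in $C^1$ is a hypothesis.

As in \cite{BW3,Wa}, we compare $\Sigma$ with its mean curvature flow. The low entropy singularities of this flow are not classified for $n\ge3$, so we need an estimate that holds through them. The terms in the next statement are defined in Section \ref{weak}.

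\begin{thm}\label{flow}
Let $\Lambda<\Lambda_{n-1}$, and let $\{\mu_t\}_{t\ge0}$ be a flow of a closed hypersurface $\Sigma\subset\R^{n+1}$ with $\lambda(\Sigma)\le\Lambda$. Let $M_t$ be its slices and $T$ its extinction time. Then every $M_t$ is connected, $M_T$ is a point, and
\begin{equation}\label{holder}
\dist_H(M_t,M_{t'})\le C\sqrt{t'-t}\qquad(0\le t\le t'\le T).
\end{equation}
If $x\in M_t$ and $2\rho^2\le\min(t,T-t)$, then $\mu_{t\pm\rho^2}(B_{C\rho}(x))\ge\eta\rho^n$. The constants $C,\eta>0$ depend only on $n$ and $\Lambda$.
\end{thm}

This 2-sided clearing out lemma appears in \cite{Wa} for $\Lambda$ close to $\Lambda_n$, and it is suggested there that $\Lambda_{n-1}$ is the true threshold. For $n=2$ that follows from \cite{BW2,BW3}. For $n=3$, Bernstein--S.~Wang \cite{BSW} proved it for non-fattening flows, after showing that the level set flow does not disconnect. Both cases use that the relevant self-shrinkers are smooth, which is not known in general.

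We prove connectedness by taking a counterexample of least entropy and showing that it is modeled on a possibly singular self-shrinker with more than one end. A flow on one side of this shrinker is again a counterexample. Minimality then forces the shrinker to be mean convex, which is impossible. One-sided flows were used in related ways in \cite{CIMW,BW2,HW1,CCMS1}, and the last step adapts an argument of Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS2}.

For the modulus we estimate the speed of the rescaled flow as in \cite{BW3}. The gain comes from proving regularity back to the critical time $\delta^{2/n}$ and integrating the speed over all later scales.

\begin{rem}
Our constants come from compactness arguments and are not explicit. Connectedness of $\Sigma$ is necessary, as two distant spheres show.
\end{rem}

\section{Notations}

We write $B_r(x)$ for open balls in $\R^{n+1}$, $B_r=B_r(0)$, and $\dist_H$ for the Hausdorff distance. A closed set \emph{has a gap} if it is the union of two non-empty sets at positive distance. The empty set counts as connected.

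Space-time points are $X=(x,t)$, with $\|X\|=\max(|x|,|t|^{1/2})$. The translate of a flow is $\M-X$, and $D_\rho$ is the parabolic dilation $(x,t)\mapsto(\rho x,\rho^2t)$. On a hypersurface with unit normal $\nu$, the mean curvature vector is $\mathbf H=-H\nu$ and the second fundamental form is $\mathbf A$. Constants $c,C>0$ may change from line to line, and we pass to subsequences without comment.

\section{Weak mean curvature flows}\label{weak}

\subsection{}
A \emph{flow} is an $n$-dimensional integral Brakke flow $\M=\{\mu_t\}_{t>a}$ in $\R^{n+1}$, $a\ge-\infty$, that is cyclic mod 2 \cite{W3}, is unit-regular, and has finite entropy $\lambda(\M)=\sup_t\lambda(\mu_t)$. Unit-regular means that near each point of Gaussian density one the flow is smooth, with multiplicity one, in a full space-time neighborhood. Such points are called \emph{regular}. A flow is \emph{ancient} if it is non-zero and $a=-\infty$.

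The Gaussian ratio $F_{x,r^2}(\mu_{t-r^2})$ is non-decreasing in $r$ \cite{H,I2}, and its limit as $r\to0$ is the density $\Theta(x,t)$. The support $\spt\M=\{\Theta>0\}=\{\Theta\ge1\}$ is closed. The \emph{slices} are $M_t=\{x:(x,t)\in\spt\M\}$. We use the following standard facts.

\begin{enumerate}
\item[(B1)] We have $\mu_t(B_r(x))\le C\lambda(\M)r^n$. Tangent flows, and blow-downs of ancient flows, are self-similar about the origin. An ancient flow with $\Theta(X)=\lambda(\M)$ is self-similar about $X$. Self-similarity always refers only to the times before the center.
\item[(B2)] Flows with uniformly bounded entropy subconverge to a flow \cite[\S7]{I1}, \cite{W3}, \cite[Theorem 4.2]{SW}. The space-time supports converge locally in the Hausdorff sense, and the convergence is smooth near regular points of the limit \cite{W2,SW}. Density is upper semicontinuous. Entropy and the integral of $|\mathbf H|^2$ over an open subset of space-time are lower semicontinuous.
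\item[(B3)] If $\M^i\to\M$ as in (B2), $X_i\to X$ and $r_i\to0$, then every limit of $D_{1/r_i}(\M^i-X_i)$ has entropy at most $\Theta_\M(X)$. This is immediate from monotonicity.
\item[(B4)] Two Brakke flows with initially disjoint supports, one of them compact, have disjoint supports at all later times \cite[\S10]{I1}. In particular
\begin{equation}\label{clear}
\dist(x,M_t)\le\sqrt{2n(t'-t)}\qquad\text{if }x\in M_{t'}\text{ and }t<t'.
\end{equation}
\end{enumerate}

Let $U$ be a bounded open set with smooth boundary. Elliptic regularization \cite[\S8]{I1}, \cite[\S4]{W3}, \cite[Appendix B]{HW2} gives a flow that starts from $\partial U$ at a prescribed time and agrees with the classical solution for a short time. We call it a \emph{flow of $\partial U$}. The accompanying family of mod 2 cycles bounds a family of sets, whose indicator function $\chi$ has the following properties.
\begin{enumerate}
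\item[(B5)] The function $\chi$ is locally constant on the complement of the support in space-time, including the initial time. It equals $1_U$ initially, vanishes for large $|x|$, and takes different values on the two sides of the flow at each regular point.
\end{enumerate}

\subsection{}
A \emph{shrinker} is the support $\Gamma$ of a non-zero $F$-stationary integral $n$-varifold with $F<2$ and $\dim\sing\Gamma\le n-3$. Its multiplicity is one, and $1\le F(\Gamma)=\lambda(\Gamma)$.

If a flow with entropy less than 2 is self-similar about the origin, then $\mu_t=\Ha^n\lfloor\sqrt{-t}\,\Gamma$ for $t<0$, where $\Gamma$ is a shrinker. Indeed, a cyclic stationary cone of density less than 2 that splits off $\R^{n-2}$ is a hyperplane, so Allard's theorem and dimension reduction apply. By \eqref{clear}, the slice at time $0$ is the closed cone
\[
\Co(\Gamma)=\{\lim\rho_ix_i:\ x_i\in\Gamma,\ \rho_i\downarrow0\},
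\]
which equals $\{0\}$ exactly when $\Gamma$ is compact. Let $V(\Gamma)$ be the largest subspace along which $\Gamma$ is translation invariant. Then $\Theta(y,0)=F(\Gamma)$ if and only if $y\in V(\Gamma)$. The shrinker of a tangent flow at $(y,0)$ is invariant along $V(\Gamma)+\R y$; see \cite{W1}.

We quote two classification results.
\begin{enumerate}
\item[(S1)] A compact shrinker has $F\ge\Lambda_n$, with equality only for $\sqrt{2n}\,\Sp^n$ (\cite[Proposition 4.3, Corollary 6.5]{BW1}, \cite[Corollary 2.9]{Z}). For $n=1$ the only shrinkers are lines and this circle \cite{AL}.
\item[(S2)] A shrinker with $H\ge0$ on its regular part is a stationary cone or a generalized cylinder $\sqrt{2k}\,\Sp^k\times\R^{n-k}$ \cite[Theorem 0.4]{Z}.
\end{enumerate}

\begin{lem}\label{frankel}
If $\Gamma$ is a shrinker, then $\reg\Gamma$ is connected and $\R^{n+1}\setminus\Gamma$ has two components, one on each side of $\reg\Gamma$. A shrinker $\Gamma'$ contained in the closure of one component equals $\Gamma$.
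\end{lem}

\begin{proof}
Since $\Ha^{n-1}(\sing\Gamma)=0$, each component of $\reg\Gamma$ is $F$-stationary and so has $F\ge1$. Hence there is only one. It separates the simply connected set $\R^{n+1}\setminus\sing\Gamma$ into two components.

Any two $F$-stationary varifolds have intersecting supports \cite[Corollary C.4]{CCMS1}. By Ilmanen's maximum principle \cite{I3}, the intersection has positive $\Ha^{n-2}$ measure. So $\Gamma'$ touches $\reg\Gamma$ from one side. The maximum principle of Solomon--White \cite{SoW} and connectedness give $\Gamma\subset\Gamma'$. If the inclusion were strict, the difference would be $F$-stationary and $F(\Gamma')\ge2$.
\end{proof}

\subsection{}
For $s\ge a$ let $Z_s=\spt\M\cap\{t>s\}$. A \emph{piece} of $Z_s$ is a relatively open and closed subset $\A$. The restriction of $\M$ to $\A$ is a flow on $(s,\infty)$. For $t\ge s$ we write $A_t=\{x:(x,t)\in\overline\A\}$, and similarly $B_t$ for the complementary piece $\B=Z_s\setminus\A$. By \eqref{clear}, $A_t$ lies within $\sqrt{2n(t-s)}$ of $A_s$. In particular $A_s\ne\emptyset$ if $\A\neq\emptyset$.

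\begin{lem}\label{pieces}
Suppose $\lambda(\M)\le\Lambda<2$.
\begin{enumerate}
\item If $\A$ is a piece of $Z_s$, $X=(x,t)\in\A$ and $Y\in\B$, then $\|X-Y\|\ge c(n,\Lambda)\sqrt{t-s}$.
\item The components of $Z_s$ are pieces. If $X,Y$ lie in different components of some $Z_s$, then there is a least such $s\ge a$, and it is finite. We call it their \emph{separation time}.
\item Let $s>a$ and $M_s=P\cup Q$ with $\dist(P,Q)>0$. Then $Z_s$ has a piece which, for $t$ near $s$, consists of the points of $M_t$ within $\sqrt{2n(t-s)}$ of $P$. If $P$ is compact, then for some $s'<s$ there is a bounded piece of $Z_{s'}$ whose slice at time $s$ is $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Scale so that $t-s=1$. At time $s+\frac12$, the Gaussian ratio of $\A$ centered at $X$ and that of $\B$ centered at $Y$ are both at least 1. If $\|X-Y\|$ is small, moving the second center to $X$ costs $O(\|X-Y\|)$ by (B1). Thus $\Lambda\ge2-C\|X-Y\|$.

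(2) By (1), the intersection of all pieces containing $X$ is open. So it is a piece, and it is the component of $X$. Consequently the component of $X$ in $Z_s$ is the union of its components in $Z_{s'}$, $s'>s$. This gives the least $s$, which is finite by (1).

(3) For a short time \eqref{clear} provides the decomposition. The proof of (1) for two points at time $t$ involves only earlier times. So if the decomposition exists up to time $t$, its two parts are then at distance at least $c\sqrt{t-s}$, and \eqref{clear} continues it for a further time $c'(t-s)$. It therefore continues forever.

If $P$ is compact, choose a bounded open $O\supset P$ with $\overline O\cap Q=\emptyset$. The support misses $\partial O\times[s',s]$ for some $s'<s$, which extends the piece backward. It is bounded by (B4).
\end{proof}

\section{Properties of flows with low entropy}

A point $(x,t)\in\spt\M$ is \emph{terminal} if it is not in the closure of $Z_t$. By \eqref{clear}, if it is not terminal then $\dist(x,M_{t'})\to0$ as $t'\downarrow t$. The first lemma is the dimension reduction argument of \cite{BW1,Wa}.

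\begin{lem}\label{extinct}
Suppose $\lambda(\M)<\Lambda_{n-1}$. If $\M$ is self-similar about the origin and empty for $t>0$, then its shrinker is compact. Consequently, for any such entropy, a terminal point $(x,t)$ is isolated in $M_t$ and has $\Theta(x,t)\ge\Lambda_n$.
\end{lem}

\begin{proof}
Among counterexamples to the first statement, choose one whose shrinker $\Gamma$ has $V=V(\Gamma)$ of largest dimension. A tangent flow at $(y,0)$ with $y\in\Co(\Gamma)\setminus V$ would be a counterexample with larger $V$. So $\Co(\Gamma)=V\neq\{0\}$, and $\Gamma=\Gamma'\times V$ with $\Gamma'$ compact of dimension $k\le n-1$. If $k\ge1$, then $F(\Gamma)\ge\Lambda_k\ge\Lambda_{n-1}$ by (S1). If $k=0$, then $\Gamma$ is a hyperplane, which cannot vanish in a unit-regular flow.

Tangent flows at a terminal point are empty for $t>0$, so their shrinkers are compact and $\Theta\ge\Lambda_n$. If $x_i\to x$ in $M_t\setminus\{x\}$, the scales $|x_i-x|$ would give a tangent flow with $\Co(\Gamma)\neq\{0\}$.
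\end{proof}

\begin{prop}\label{hprop}
Let $\M$ be a flow on $(a,\infty)$ with $\lambda(\M)\le\Lambda<\Lambda_{n-1}$. Assume either
\begin{enumerate}
\item[(a)] every slice is connected, or
\item[(b)] no slice has a non-empty, compact, relatively open subset.
\end{enumerate}
Then $\dist_H(M_t,M_{t'})\le C(n,\Lambda)\sqrt{t'-t}$ whenever $a<t<t'$ and $M_{t'}\ne\emptyset$. In case (b), a non-zero flow has no empty slice.
\end{prop}

\begin{proof}
We claim that there is $K=K(n,\Lambda)$ such that, without assuming (a) or (b), the following holds. If $x\in M_t$, $K^2r^2\le t-a$ and $M_{t+r^2}\cap B_{Kr}(x)=\emptyset$, then $M_t$ misses $\partial B_\rho(x)$ for some $0<\rho\le Kr$.

Otherwise, rescale counterexamples with $K\to\infty$ so that $(x,t)=(0,0)$ and $r=1$. The limit is ancient and, by \eqref{clear}, empty for $t>1$. Its slice at time $0$ meets every sphere $\partial B_\rho$. A blow-down then contradicts Lemma \ref{extinct}.

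The conclusion of the claim is impossible in case (b). In case (a) it gives $M_t\subset B_{Kr}(x)$, and so $M_{t+r^2}\subset B_{(K+\sqrt{2n})r}(x)$. With \eqref{clear}, this proves the estimate when $t'-t\le K^{-2}(t-a)$. In general, subdivide $[t,t']$ at the times $a+(t-a)(1+K^{-2})^k$. The lengths of the full steps form a geometric progression, so the square roots of all the lengths add up to at most $C\sqrt{t'-t}$.
\end{proof}

\begin{lem}\label{blow}
Let $\M^i$ be flows on $(a_i,\infty)$ with $\lambda(\M^i)\le\Lambda<\Lambda_{n-1}$. Let $p_i,q_i$ lie in different components of $M^i_{t_i}$. Suppose $R_i^2\le t_i-a_i$ and $|p_i-q_i|/R_i\to0$. Then there are $x_i\in B_{R_i}(p_i)$ and $r_i=o(R_i)$ such that $D_{1/r_i}(\M^i-(x_i,t_i))$ subconverges to an ancient flow whose slice at time $0$ has a gap.
\end{lem}

\begin{proof}
Write the compact set $M^i_{t_i}\cap\overline B_{R_i}(p_i)$ as a disjoint union of compact sets $P_i\ni p_i$ and $Q_i\ni q_i$. Let $h(x)=R_i-|x-p_i|$. Choose $x_i\in P_i$ maximizing $h(x)/\dist(x,Q_i)$, call the maximum $L_i$, and put $r_i=\dist(x_i,Q_i)$. Then $L_i\ge R_i/|p_i-q_i|\to\infty$ and $r_i\le R_i/L_i$.

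On the ball of radius $L_ir_i/2$ about $x_i$ we have $h\ge h(x_i)/2$. So the points of $P_i$ in this ball are at distance at least $r_i/2$ from $Q_i$. After rescaling, $P_i$ and $Q_i$ converge to non-empty sets $P,Q$ with $\dist(P,Q)\ge\frac12$, contained in the slice $M_0$ of the limit flow.

If $M_0=P\cup Q$, we are done. Any other point of $M_0$ has a neighborhood missed by the approximating slices at time $0$. It is terminal by \eqref{clear}, hence isolated, and again $M_0$ has a gap.
\end{proof}

\begin{lem}\label{static}
A non-zero flow with $\lambda(\M)<2$ and $\mathbf H=0$ almost everywhere is independent of time and has regular points.
\end{lem}

\begin{proof}
The measures $\mu_t$ are non-increasing, and almost all of them are stationary integral varifolds. If $\mu_t\neq\mu_{t'}\ne0$ at two such times $t<t'$, then $\mu_t$ is a sum of two non-zero stationary integral varifolds. Its density at infinity, and hence its entropy, is then at least 2. So $\mu_t$ is constant until it vanishes. It has smooth points by Allard's theorem, and unit-regularity at these points prevents it from vanishing.
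\end{proof}

\section{Connectedness below the entropy of the cylinder}

Throughout this section $n\ge2$.

\begin{thm}\label{conn}
Every slice of an ancient flow with $\lambda(\M)<\Lambda_{n-1}$ is connected.
\end{thm}

Let $\Lambda_*$ be the smaller of $\Lambda_{n-1}$ and the infimum of the entropies of ancient flows that have a disconnected slice. The theorem asserts that $\Lambda_*=\Lambda_{n-1}$. If $\Lambda_*<\Lambda_{n-1}$, we apply Lemma \ref{blow} to a minimizing sequence and obtain
\begin{equation}\label{minimizer}
\text{an ancient flow with entropy }\Lambda_*\text{ whose slice at time }0\text{ has a gap.}
\end{equation}
The slices of an ancient flow of entropy 1 are hyperplanes, so $\Lambda_*>1$.

\begin{lem}\label{touch}
Let $\lambda(\M)<\Lambda_{n-1}$ and $s>a$, and let $\A$ be a piece of $Z_s$. If $x\in A_s$ and $\Theta(x,s)<\Lambda_*$, then $x\notin B_s$, and $A_s$ contains a neighborhood of $x$ in $M_s$.
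\end{lem}

\begin{proof}
There is $\epsilon>0$ such that, for $|t-s|\le\epsilon^2$, the set $M_t\cap\overline B_\epsilon(x)$ lies in one component of $M_t$. Otherwise Lemma \ref{blow} with $R_i=|p_i-q_i|^{1/2}$ gives an ancient flow with a disconnected slice, whose entropy is at most $\Theta(x,s)$ by (B3).

Since $(x,s)$ is not terminal, $M_t$ meets $\overline B_\epsilon(x)$ for all $t$ in some interval $I=(s,s')$ with $s'\le s+\epsilon^2$. The times in $I$ at which $A_t$ meets this ball, and those at which $B_t$ does, form disjoint closed sets covering $I$. The first set is non-empty, so the second is empty. Hence $B_s$ misses $B_\epsilon(x)$.

A point $x'\ne x$ of $M_s\cap B_\epsilon(x)$ lies in the component of $x$, so it is not isolated. By Lemma \ref{extinct} it is not terminal, and so $x'\in A_s$.
\end{proof}

\begin{lem}\label{cone}
Let $\M$ be self-similar about the origin, with shrinker $\Gamma$ and $F(\Gamma)=\Lambda_*<\Lambda_{n-1}$. If $\A$ is a non-empty piece of $Z_0$, then $A_0\setminus V(\Gamma)$ is non-empty, is open and closed in $\Co(\Gamma)\setminus V(\Gamma)$, and is disjoint from $B_0$. In particular $\A$ is unbounded. If also $\B\ne\emptyset$, then $\Co(\Gamma)\setminus V(\Gamma)$ is disconnected.
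\end{lem}

\begin{proof}
Put $V=V(\Gamma)$. Off $V$ the density at time $0$ is less than $\Lambda_*$, so Lemma \ref{touch} gives everything in the first assertion except non-emptiness.

Since $\Lambda_*>1$, we have $\dim V\le n-1$. If $A_0\subset V$, then $A_t$ lies within $\sqrt{2nt}$ of $V$. By (B1), $\mu_t(A_t\cap B_R)\le CR^{n-1}\sqrt t$ for $R\ge1$ and small $t$. The Gaussian ratios of $\A$ centered at one of its points then tend to $0$ as $t\downarrow0$. This is impossible, since they are at least 1.

Finally, an open and closed subset of $\Co(\Gamma)\setminus V$ is a union of rays.
\end{proof}

\begin{lem}\label{bounded}
Let $\lambda(\M)<\Lambda_{n-1}$. Suppose either that $\lambda(\M)<\Lambda_*$, or that $\M$ is ancient and $\lambda(\M)=\Lambda_*$.
\begin{enumerate}
\item If $s>a$, each bounded piece $\A$ of $Z_s$ equals $\A'\cap Z_s$ for a bounded piece $\A'$ of some $Z_{s'}$, $s'<s$.
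\item If $s\ge a$, each bounded component of $Z_s$ has connected slices for $t>s$.
\item If $\M$ is ancient and some slice has a non-empty, compact, relatively open subset, then all slices are connected.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every $x\in A_s$ has $\Theta(x,s)<\Lambda_*$. Otherwise $\M$ is self-similar about $(x,s)$, and $\A$ is unbounded by Lemma \ref{cone}. By Lemma \ref{touch}, $A_s$ is compact, open in $M_s$ and disjoint from $B_s$. Lemma \ref{pieces}(3) gives a bounded piece $\A'$ of some $Z_{s'}$ with slice $A_s$ at time $s$. The pieces $\A'\cap\B$ and $\A\setminus\A'$ of $Z_s$ have no limit points at time $s$, so they are empty.

(2) Suppose that a bounded component $\A$ has a disconnected slice at a time $t>s$. By Lemma \ref{pieces}(3), two points $X,Y\in\A$ lie in different components of some $Z_{s'}$. Their separation time $\sigma$ is greater than $s$, because $\A$ is connected. The component of $X$ in $Z_\sigma$ is contained in $\A$, so it is bounded. By (1), $X$ and $Y$ are separated before time $\sigma$, a contradiction.

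(3) By Lemma \ref{pieces}, some $Z_{s_1}$ has a bounded component $\A$. Let $T$ be the last time of $\A$, and for $s\le s_1$ let $\A^s$ be the component of $Z_s$ containing $\A$. Let $J$ be the interval of those $s\le s_1$ for which $\A^s$ is bounded and $\A^s\cap Z_{s_1}=\A$.

For $s\in J$, part (2) and Proposition \ref{hprop}(a) show that $A^s_t$ lies within $C\sqrt{T-t}$ of $A_T$. Since $\A^s=\bigcup_{s'>s}\A^{s'}$ for $s<s_1$, it follows that $J$ is closed. By (1), $J$ has no least element, so $J=(-\infty,s_1]$. By Lemma \ref{pieces}(1), any two points of $M_t$ lie in the connected set $A^s_t$ once $s$ is sufficiently negative.
\end{proof}

The next proposition does not involve $\Lambda_*$.

\begin{prop}\label{oneside}
Let $\Gamma\subset\R^{n+1}$ be a shrinker with $F(\Gamma)<\Lambda_{n-1}$ such that $\Co(\Gamma)\setminus\{0\}$ is disconnected. Then there are a component $\Omega$ of $\R^{n+1}\setminus\Gamma$ and an ancient flow $\N$, with slices $N_t$, such that
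\begin{enumerate}
\item $\lambda(\N)\le F(\Gamma)$, $N_t\subset\sqrt{-t}\,\overline\Omega$ for $t<0$, and $0\notin N_0$;
\item every blow-down of $\N$ has shrinker $\Gamma$;
\item $N_0$ has a gap.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choice of $\Omega$.} The set $\Co(\Gamma)\cap\Sp^n$ is the union of two disjoint non-empty compact sets. Choose points $p,q$, one in each, and a smooth function on $\Sp^n$ equal to $0$ on the first set and $1$ on the second. A generic path from $p$ to $q$ crosses an intermediate regular level an odd number of times. So one component $\gamma$ of that level separates $p$ from $q$ in $\Sp^n$.

Let $\gamma'\subset\Sp^n\setminus\Co(\Gamma)$ be a compact connected neighborhood of $\gamma$, and let $W\subset W'$ be the closed cones over $\gamma$ and $\gamma'$. For large $R_0$ the connected set $W'\setminus B_{R_0}$ misses $\Gamma$. So it lies in one component of $\R^{n+1}\setminus\Gamma$. Let $\Omega$ be the other component.

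\emph{Proof of (1).} For almost every $R$, the perimeter of $\Omega\cap B_R$ equals the $\Ha^n$ measure of its topological boundary. By Schmidt \cite{Sc}, a bounded open set with this property is exhausted from inside by smooth open sets whose perimeters converge to its own. A diagonal argument gives smooth bounded open sets $U_j$ with $\overline U_j\subset\Omega$, eventually containing each compact subset of $\Omega$, such that
\begin{equation}\label{approx}
\Ha^n\lfloor\partial U_j\to\Ha^n\lfloor\Gamma,\qquad\Ha^n(\partial U_j\cap B_R(x))\le CR^n\quad(x\in\R^{n+1},\ R\ge1).
\end{equation}
Let $\M^j$ be a flow of $\partial U_j$ starting at time $-1$. By \eqref{approx} and monotonicity, these flows have locally uniformly bounded mass, and uniformly bounded entropy after any time greater than $-1$. Comparison with $\sqrt{-t}\,\Gamma$ by (B4) gives $M^j_t\subset\sqrt{-t}\,\Omega$ for $t<0$, and $0\notin M^j_0$. Let $r_j>0$ be the parabolic distance from $(0,0)$ to $\spt\M^j$.

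Suppose $r_j\to0$ along a subsequence, and let $\N$ be a limit of $D_{1/r_j}\M^j$. It is ancient, and its support is at distance 1 from $(0,0)$. Each of its Gaussian ratios is bounded by $\lim F_{y_j,s_j}(\partial U_j)$ for some $(y_j,s_j)\to(0,1)$. This limit is $F(\Gamma)$ by \eqref{approx}, and (1) follows.

Suppose instead that $\inf r_j>0$. A limit of the $\M^j$ starts from $\Ha^n\lfloor\Gamma$ at time $-1$. Extend it by $\Ha^n\lfloor\sqrt{-t}\,\Gamma$ for $t<-1$ to obtain $\N$. This is a cyclic integral Brakke flow satisfying (1), and it is unit-regular except possibly at time $-1$. By Allard's theorem, the points of density one at that time are $(x,-1)$ with $x\in\reg\Gamma$.

Fix such an $x$ and a small $\rho>0$. For large $j$, the balls $B_{\rho/2}(x\pm\rho\nu(x))$ lie on opposite sides of $\partial U_j$. By \eqref{clear} and (B5), $M^j_t$ meets the segment between their centers for $0\le t+1\le c\rho^2$. Hence a tangent flow of $\N$ at $(x,-1)$ is non-empty at all positive times. It is the plane $T_x\Gamma$ at negative times, and by \eqref{clear} it remains supported in that plane. By the constancy theorem it is the static plane with multiplicity one. Brakke's regularity theorem \cite{B} shows that $(x,-1)$ is regular, so $\N$ is a flow.

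\emph{Proof of (2).} The shrinker of a blow-down lies in $\overline\Omega$, so Lemma \ref{frankel} applies.

\emph{Proof of (3).} For $t<0$ we have $N_t\cap W'\subset B_{R_0\sqrt{-t}}$. By \eqref{clear}, $N_0$ misses the interior of $W'$. Since also $0\notin N_0$, we get $\dist(N_0,W)>0$.

In a blow-down, $p$ and $q$ are non-isolated points of the slice $\Co(\Gamma)$ at time $0$. So they are not terminal. By (B2) and \eqref{clear}, suitable dilates of $N_0$ contain points arbitrarily close to $p$ and to $q$. Thus $N_0$ has points on both sides of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Suppose the theorem fails, and let $n\ge2$ be the least dimension in which it does. Then $\Lambda_*<\Lambda_{n-1}$.

\emph{Step 1: a shrinker with more than one end.} Let $\M$ be as in \eqref{minimizer}. By Lemma \ref{bounded}(3), $\M$ and all its pieces satisfy hypothesis (b) of Proposition \ref{hprop}. In particular $\M$ has no terminal points. By Lemma \ref{pieces}(3), the gap yields a decomposition of $Z_0$ into non-empty pieces $\A,\B$. By Proposition \ref{hprop}, both $A_t$ and $B_t$ meet $B_{C\sqrt t}$ for all $t\ge1$, with $C$ depending on $\M$.

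In a blow-down, $\A$ and $\B$ therefore have limits that are non-empty at every positive time. These limits are disjoint by Lemma \ref{pieces}(1). So the blow-down has disconnected slices, and its shrinker $\Gamma$ has $F(\Gamma)=\Lambda_*$. By Lemma \ref{cone}, $\Co(\Gamma)\setminus V(\Gamma)$ is disconnected.

Write $\Gamma=\Gamma'\times V(\Gamma)$ with $\Gamma'\subset\R^{m+1}$. Then $V(\Gamma')=\{0\}$ and $\Co(\Gamma')\setminus\{0\}$ is disconnected, so $m\ge2$ by (S1). Since $F(\Gamma')<\Lambda_{n-1}\le\Lambda_{m-1}$, Proposition \ref{oneside} gives a counterexample in dimension $m$. Hence $m=n$ and $V(\Gamma)=\{0\}$.

Let $\Omega$ and $\N$ be given by Proposition \ref{oneside} for $\Gamma$. Then $\lambda(\N)=\Lambda_*$.

\emph{Step 2: $\N$ has a point of density $\Lambda_*$.} As in Step 1, Proposition \ref{hprop}(b) applies to $\N$, and $Z_0$ is disconnected. Take $X,Y$ in different components of $Z_0$, with separation time $s$. Let $\A$ be the component of $X$ in $Z_s$.

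We claim that $\liminf_{t\downarrow s}\dist(A_t,B_t)=0$. If not, choose $t$ so close to $s$ that $\dist(A_t,B_t)>2C\sqrt{2(t-s)}$, with $C$ from Proposition \ref{hprop}. The slices $N_{t'}$ with $2s-t\le t'\le t$ then lie in two disjoint closed neighborhoods of $A_t$ and $B_t$. This separates $X$ from $Y$ in $Z_{2s-t}$, contrary to the choice of $s$.

So there are $t_i\downarrow s$, $p_i\in A_{t_i}$ and $q_i\in B_{t_i}$ with $|p_i-q_i|\to0$. Lemma \ref{blow} with $R_i=|p_i-q_i|^{1/2}$ gives $x_i$ and $r_i\to0$ such that the limit of $D_{1/r_i}(\N-(x_i,t_i))$ has entropy at least $\Lambda_*$.

If $|x_i|\to\infty$, apply (B3) to the flows $D_{1/|x_i|}\N$. We find a blow-down with $\Theta(y,0)\ge\Lambda_*=F(\Gamma)$ at a unit vector $y$, which contradicts $V(\Gamma)=\{0\}$. So $x_i\to y$ for some $y$, and $\Theta_\N(y,s)=\Lambda_*$ by (B3).

\emph{Step 3: the contradiction.} The flow $\N$ is self-similar about $(y,s)$. Its shrinker is $\Gamma$, because that is the shrinker of its blow-downs. Also $(y,s)\ne(0,0)$, because $0\notin N_0$. Putting $\epsilon=(-t)^{-1/2}$ in Proposition \ref{oneside}(1) gives
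\[
\epsilon y+\sqrt{1+s\epsilon^2}\;\Gamma\subset\overline\Omega\qquad\text{for all small }\epsilon>0.
\]
We now follow \cite[\S2]{CCMS2}, where $\Gamma$ is smooth. Let $\nu$ be the unit normal of $\reg\Gamma$ pointing into $\Omega$.

If $y\ne0$, differentiation in $\epsilon$ gives $w=y\cdot\nu\ge0$. By \cite[Theorem 5.2]{CM},
\[
\Delta w-\tfrac12x\cdot\nabla w=-|\mathbf A|^2w\le0.
\]
Testing with $\varphi^2(1+w)^{-1}e^{-|x|^2/4}$, for $\varphi\in C^1_c(\reg\Gamma)$, gives
\[
\int\varphi^2|\nabla\log(1+w)|^2e^{-|x|^2/4}\le4\int|\nabla\varphi|^2e^{-|x|^2/4}.
\]
Since $\Ha^{n-2}(\sing\Gamma)=0$ and $\Gamma$ has bounded area ratios, there are cutoffs $\varphi\to1$ for which the right side tends to $0$. So $w$ is constant on the connected set $\reg\Gamma$. If $w=0$, then $y\in V(\Gamma)$. If $w>0$, then $\mathbf A=0$ and $\Gamma$ is a hyperplane. Both contradict $V(\Gamma)=\{0\}$.

If $y=0$, then $s\ne0$ and $s\,x\cdot\nu\ge0$. So $H=\frac12x\cdot\nu$ does not change sign. By (S2) and $V(\Gamma)=\{0\}$, $\Gamma$ is the sphere or a non-flat cone. For the sphere, $\Co(\Gamma)\setminus\{0\}$ is empty. For a cone, it contains the dense connected set $\reg\Gamma$. In neither case is it disconnected.
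\end{proof}

\section{2-sided clearing out lemma and the inner radius}

\begin{proof}[Proof of Theorem \ref{flow}]
For $n=1$ the flow is smooth and connected until it vanishes \cite{GH,G}. Let $n\ge2$. The set $Z_0$ is bounded. It is connected, because every non-empty piece meets the initial time interval on which the flow is classical. Since $\Lambda_*=\Lambda_{n-1}$, Lemma \ref{bounded}(2) shows that all slices are connected.

Proposition \ref{hprop}(a) now gives \eqref{holder}, which extends to $t=0$ by continuity. All points of $M_T$ are terminal, hence isolated, so $M_T$ is a point.

For the last assertion let $t'=t\pm\rho^2$. By \eqref{holder} there is $x'\in M_{t'+\rho^2}$ with $|x'-x|\le C\rho$, and $F_{x',\rho^2}(\mu_{t'})\ge1$. By (B1), the complement of $B_{C'\rho}(x')$ contributes at most $\frac12$ to this integral if $C'$ is large. Hence $\mu_{t'}(B_{C'\rho}(x'))\ge\frac12(4\pi)^{n/2}\rho^n$.
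\end{proof}

\begin{prop}\label{inner}
In the setting of Theorem \ref{flow}, the region enclosed by $\Sigma$ lies in a ball of radius $C\sqrt T$ and contains a ball of radius $c\sqrt T$, where $c,C$ depend only on $n,\Lambda$.
\end{prop}

\begin{proof}
Normalize $T=1$. The first statement is \eqref{holder} with $t=0$ and $t'=1$. It implies $\Ha^n(\Sigma)\le C$, and so $\iint|\mathbf H|^2\,d\mu_t\,dt\le C$. Monotonicity at the extinction point gives $\mu_t(\R^{n+1})\ge c$ for $t\le\frac12$.

Suppose there are such flows $\M^i$ whose initial inner radii $\varrho_i$ tend to $0$. Choose integers $L_i\to\infty$ so slowly that all the intervals $(L_i^{-2k-2},L_i^{-2k})$, $1\le k\le L_i^{n+1}$, lie above $\varrho_i$. On one of them, which we write as $I_i=(r_i^2/L_i,L_ir_i^2)$, the integral of $|\mathbf H|^2$ is at most $CL_i^{-n-1}$. By Fubini's theorem and (B1),
\[
\int\Big(\int_{I_i}\int_{B_{L_ir_i}(x)}|\mathbf H|^2\,d\mu^i_t\,dt\Big)\,d\mu^i_{r_i^2}(x)\le C(L_ir_i)^nL_i^{-n-1}.
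\]
So for some $x_i\in M^i_{r_i^2}$ the inner integral is at most $Cr_i^n/L_i$. The flows $D_{1/r_i}(\M^i-(x_i,0))$ converge on $(0,\infty)$ to a non-zero flow with $\mathbf H=0$. It is static by Lemma \ref{static}.

Near a regular point of the limit, choose balls $B_{3\epsilon}(p^\pm)$ on opposite sides of it and disjoint from it. Fix $\tau\in(0,1)$ with $C\sqrt\tau<\epsilon$, where $C$ is from \eqref{holder}. For large $i$ the rescaled flows miss $B_{2\epsilon}(p^\pm)\times[\tau,1]$. By \eqref{holder} they then miss $B_\epsilon(p^\pm)\times[0,1]$. By smooth convergence and (B5), $\chi$ takes different values on these two cylinders. So one of the two balls lies inside the initial hypersurface, and $\varrho_i\ge\epsilon r_i$. This contradicts $\varrho_i\le r_i^2\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\delta=\lambda(\Sigma)-\Lambda_n$. If $\delta=0$, then $\Sigma$ is round. For any fixed $\delta_0>0$, Proposition \ref{inner} proves the theorem when $\delta\ge\delta_0$. So we assume $0<\delta\le\delta_0(n)$, with $\delta_0$ small. All constants in this section depend only on $n$.

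Normalize a flow of $\Sigma$ to start at time $-1$ and vanish at $(0,0)$. By \eqref{holder}, $M_t\subset B_C$. By Lemma \ref{extinct}, $\Theta(0,0)\ge\Lambda_n$. The Gaussian weight is bounded below on $B_C\times[-1,-\frac14]$, so the monotonicity formula gives
\begin{equation}\label{energy}
\int_{-1}^{-1/4}\int\Big|\mathbf H-\frac{x^\perp}{2t}\Big|^2\,d\mu_t\,dt\le C\delta.
\end{equation}

Put $S=\sqrt{2n}\,\Sp^n$ and $\tilde M_t=M_t/\sqrt{-t}$. As $\delta\to0$, any limit of these flows has bounded slices and $\Theta(0,0)=\Lambda_n$, which is also its entropy. By monotonicity and (S1), it is $\sqrt{-t}\,S$ for $-1<t<0$. Hence, by (B2),
\begin{equation}\label{smoothconv}
\tilde M_t\to S\text{ smoothly as }\delta\to0,\text{ locally uniformly in }t\in(-1,0).
\end{equation}

\begin{lem}\label{curv}
There is $K(n)$ such that, if $\delta_0$ is small and $K\delta^{2/n}\le\tau\le\frac12$, then every point of $M_{\tau-1}$ is regular and $|\mathbf A|^2<1/\tau$ there.
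\end{lem}

\begin{proof}
The conclusion is an open condition on $\tau$. Suppose the lemma fails. Then there are flows with $\delta_i\to0$ for which the largest $\tau_i\le\frac12$ violating the conclusion satisfies $\tau_i^{-n/2}\delta_i\to0$. Let $x_i$ be a point where it is violated. On $\sqrt{-t}\,S$ we have $|\mathbf A|^2\le1$ for $t\le-\frac12$, so $\tau_i\to0$ by \eqref{smoothconv}.

Consider $D_{1/\sqrt{\tau_i}}(\M^i-(x_i,-1))$. By \eqref{energy} and (B1), the integral of $|\mathbf H|^2$ over $B_R\times(0,R^2)$ for these flows is at most
\[
C\tau_i^{-n/2}\delta_i+CR^{n+2}\tau_i\to0 .
\]
The limit contains $(0,1)$, and it is static by Lemma \ref{static}.

For $1<t\le1/(2\tau_i)$ the rescaled flows are smooth with $|\mathbf A|^2\le1/t$. Their entropy is bounded away from 2, so the limit is smooth with multiplicity one for $t>1$ and obeys the same curvature bound. Being static, it is a hyperplane. By (B2), the convergence is then smooth near $(0,1)$. So $(x_i,\tau_i-1)$ is regular for large $i$ and $\tau_i|\mathbf A|^2\to0$ there, a contradiction.
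\end{proof}

Let $\tau_0=2K\delta^{2/n}<\frac12$. On the smooth part of the flow, the function $\phi=2tH+x\cdot\nu$ satisfies $(\partial_t-\Delta)\phi=|\mathbf A|^2\phi$ \cite{Sm}. For $\tau_0\le\tau\le\frac12$ put
\[
\mathcal E(\tau)=\int_{\tau/2-1}^{\tau-1}\int_{M_t}\phi^2\,d\Ha^n\,dt .
\]
Since $|\phi|=2|t|\,|\mathbf H-\frac{x^\perp}{2t}|$, estimate \eqref{energy} and Fubini's theorem give
\begin{equation}\label{sum}
\mathcal E(\tfrac12)+\int_{\tau_0}^{1/2}\mathcal E(\tau)\,\frac{d\tau}\tau\le C\delta .
\end{equation}

For $t\in[\frac\tau2-1,\tau-1]$, Lemma \ref{curv} gives $(\partial_t-\Delta)\phi^2\le\frac4\tau\phi^2$. Huisken's monotonicity formula with this weight yields
\[
\sup_{M_{\tau-1}}\phi^2\le C\tau^{-n/2}\int_{M_t}\phi^2\qquad\text{for }\tfrac\tau2\le t+1\le\tfrac{3\tau}4 .
\]
Averaging in $t$ we obtain, as in \cite[\S5]{BW3},
\begin{equation}\label{mvi}
\sup_{M_{\tau-1}}\phi^2\le C\tau^{-\frac n2-1}\mathcal E(\tau).
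\end{equation}

The normal speed of $\tilde M_t$ is $\frac12|t|^{-3/2}|\phi|$. For $\tau_0-1\le t\le-\frac12$, we combine \eqref{mvi}, the Cauchy--Schwarz inequality and \eqref{sum}:
\begin{equation}\label{travel}
\begin{split}
\dist_H(\tilde M_t,\tilde M_{-1/2})&\le C\int_{\tau_0}^{1/2}\tau^{-n/4}\Big(\frac{\mathcal E(\tau)}\tau\Big)^{1/2}d\tau\\
&\le C\Big(\delta\int_{\tau_0}^{1/2}\tau^{-n/2}\,d\tau\Big)^{1/2}\le C\omega_n(\delta).
\end{split}
\end{equation}
Indeed, the last integral is $O(1)$ for $n=1$, $O(|\log\delta|)$ for $n=2$, and $O(\delta^{2/n-1})$ for $n\ge3$.

By \eqref{smoothconv}, $\tilde M_{-1/2}$ is the normal graph over $S$ of a function $u$ that is as small in $C^2$ as we wish. By \eqref{mvi} and \eqref{sum}, this graph satisfies $|H-\frac12x\cdot\nu|\le C\delta^{1/2}$. The linearization of $H-\frac12x\cdot\nu$ at $S$ is $-(\Delta_S+1)$. It is invertible from $W^{2,p}$ to $L^p$, because the eigenvalues $k(k+n-1)/2n$ of $-\Delta_S$ never equal 1. The nonlinear remainder is at most $C\|u\|_{C^2}\|u\|_{W^{2,p}}$ in $L^p$ and can be absorbed. Taking $p>n$,
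\begin{equation}\label{late}
\dist_H(\tilde M_{-1/2},S)\le\|u\|_{C^0}\le C\|u\|_{W^{2,p}}\le C\delta^{1/2}.
\end{equation}

Finally, for $-1\le t\le\tau_0-1$, estimate \eqref{holder} gives
\[
\dist_H(\tilde M_t,\tilde M_{\tau_0-1})\le C\sqrt{\tau_0}\le C\delta^{1/n}.
\]
Both $\delta^{1/2}$ and $\delta^{1/n}$ are at most $C\omega_n(\delta)$. Together with \eqref{travel} and \eqref{late}, this shows
\[
\dist_H(\tilde M_t,S)\le C\omega_n(\delta)\qquad\text{for all }-1\le t\le-\tfrac12 .
\]
In particular $\Sigma=\tilde M_{-1}$ lies between the spheres of radii $\sqrt{2n}\pm C\omega_n(\delta)$ centered at the origin. Moreover, the origin stays off the flow for $-1\le t\le-\frac12$, and the smooth slice $M_{-1/2}$ encloses it. By (B5) it lies in $E$, and hence so does the inner ball. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{sharp}}

For a smooth function $u$ on $S=\sqrt{2n}\,\Sp^n$, let $\Sigma_u$ be its outward normal graph. The entropy is a supremum over all scales, so the next estimate needs more than the second variation formula.

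\begin{lem}\label{upper}
There is $\epsilon_0(n)>0$ such that $\|u\|_{C^1}\le\epsilon_0$ implies $\lambda(\Sigma_u)\le\Lambda_n+C\|u\|_{W^{1,2}}^2$.
\end{lem}

\begin{proof}
Write $\xi=(y,\log s)$. By \cite[Theorem 4.14 and Lemma 7.10]{CM}, the function $F_{y,s}(S)$ has a non-degenerate maximum at $\xi=0$, and it stays a definite amount below $\Lambda_n$ outside any neighborhood of $0$. Fix a small $\kappa>0$ such that $F_{y,s}(S)\le\Lambda_n-c|\xi|^2$ for $|\xi|\le\kappa$.

The 1-homogeneous extension $\Psi$ of the graph map $S\to\Sigma_u$ is an $L$-bi-Lipschitz map of $\R^{n+1}$ fixing $0$, with $L\le1+C\epsilon_0$. The change of variables formula gives
\[
F_{y,s}(\Sigma_u)\le L^{2n}F_{\Psi^{-1}(y),L^2s}(S).
\]
If $\epsilon_0$ is small, the right side is less than $\Lambda_n$ whenever $|\xi|\ge\kappa$.

For $|\xi|\le\kappa$ we have $F_{y,s}(\Sigma_u)=\int_Sf(x,u,|\nabla u|^2,\xi)$ with $f$ smooth. Since $S$ is a shrinker, $\partial_uf(x,0,0,0)=0$. Taylor's theorem gives
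\[
F_{y,s}(\Sigma_u)\le\Lambda_n-c|\xi|^2+C|\xi|\,\|u\|_{L^2}+C\|u\|^2_{W^{1,2}}\le\Lambda_n+C\|u\|^2_{W^{1,2}}.\qedhere
\]
\end{proof}

Suppose in addition that $u\ge0$ vanishes on a hemisphere. We claim that $d(\Sigma_u)\ge c\max u$. Let $\dist_H(\Sigma_u,\rho\Sp^n+y)\le\epsilon\rho$ with $\epsilon\le\frac1{10}$. Comparing diameters gives $\rho+|y|\le C$, so $|x-y|^2$ has oscillation at most $C\epsilon$ on $\Sigma_u$. On the hemisphere, $|x-y|^2=2n-2x\cdot y+|y|^2$ has oscillation at least $c|y|$. Thus $|y|\le C\epsilon$. It follows that $|x|$ has oscillation at most $C\epsilon$ on $\Sigma_u$, which proves the claim.

Let $\varrho$ be the intrinsic distance from a point of $S$. Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals 1 near $0$ and vanishes on $[1,\infty)$. For small $r>0$ and a small constant $b(n)>0$, choose $u$ as follows.
\begin{itemize}
\item For $n=1$, let $u=br\psi(\varrho)$. Then $\max u=br$ and $\|u\|_{W^{1,2}}^2\le Cr^2$.
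\item For $n=2$, let $u$ be a smoothing of $br\min\{\log^+(1/\varrho),\log(1/r)\}$. Then $\max u\ge cr\log(1/r)$ and $\|u\|_{W^{1,2}}^2\le Cr^2\log(1/r)$.
\item For $n\ge3$, let $u=br\psi(\varrho/r)$. Then $\max u=br$ and $\|u\|_{W^{1,2}}^2\le Cr^n$.
\end{itemize}
In each case $\|u\|_{C^1}\le\epsilon_0$. Given a small $\delta$, choose $r$ so that the bound supplied by Lemma \ref{upper} is $\Lambda_n+\delta$. Then $d(\Sigma_u)\ge c\max u\ge c\,\omega_n(\delta)$, which is the first assertion.

For the second assertion, let $n\ge2$. There is a compact convex ancient flow whose blow-down is the shrinking cylinder $\Sp^{n-1}\times\R$ \cite{W4,HH}. By monotonicity, its slices have entropy at most $\Lambda_{n-1}$. The ratio of their outer to inner radius tends to infinity as $t\to-\infty$. For $n=1$ the ovals $\cos x=e^t\cosh y$, $|x|<\frac\pi2$, $t<0$, whose blow-down is a line of multiplicity two, have the same properties. \qed

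\end{document}
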